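\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ceff}{c_{\mathrm{eff}}}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{note}[thm]{Note}

\begin{document}

\title[Minimal growth of mock theta functions]
{Minimal growth of mock theta functions: a gap that is uniform in the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
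Every mock theta function has exponential singularities. Ramanujan's vectors
of orders $3$, $5$ and $7$ have poles of orders $1/24$, $1/120$ and $1/168$,
which raises the question whether the singularities can be made arbitrarily
weak by increasing the level.

\smallskip\noindent
We prove that they cannot. Every mock theta vector of weight $1/2$, of any
dimension and level, has a pole of order greater than $1/1440$.
Equivalently, its effective central charge exceeds $1/60$. The slowest
example known to us has effective central charge $1/13$.

\smallskip\noindent
It follows that the least singular mock Jacobi form of weight one and index
$m$ with a given nonzero theta shadow has polar discriminant between $m/360$
and $m/2$. This determines the order of growth in $m$, and extends the
finiteness theorem of Cheng and Duncan from polar discriminant one to every
fixed polar discriminant.
\end{abstract}

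\maketitle
\tableofcontents

\section{Introduction}

In Ramanujan's description, a mock theta function has exponential
singularities at infinitely many roots of unity, and no single modular form
accounts for all of them \cite{Wat}. Following Zwegers \cite{Zwe} and Zagier
\cite{Zag}, one now defines a mock theta function as a mock modular form of
weight $1/2$ whose shadow is a unary theta series. Griffin, Ono and Rolen
\cite{GOR} showed that Ramanujan's examples do satisfy his description.

\medskip
This paper concerns the strength of the singularities. The translates of a
mock theta function under $SL(2,\Z)$ form a vector $H$, whose expansion in
$q=e^{2\pi i\tau}$ starts with a term $q^{-\kappa}$. The \emph{pole order}
$\kappa>0$ measures the growth at all cusps simultaneously. Adding a modular
form to $H$ preserves the shadow but may change $\kappa$, so one looks for
the representative of minimal growth.

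\medskip
Dabholkar, Murthy and Zagier \cite{DMZ} studied this choice systematically
for mock Jacobi forms. It also arises in quantum topology, where mock theta
vectors are proposed as the orientation reversals of false theta invariants
\cite{CCFGH,ACDGO,Jag}, and the growth of their coefficients is read as an
effective central charge \cite{GJ}. We use the normalization
$\ceff=24\kappa$.

\medskip
In index $m$ the smallest conceivable pole order is $1/(4m)$. Cheng and
Duncan \cite{CD} classified the mock theta functions that attain it. These
\emph{optimal} functions span a space of dimension $39$, and the largest
index that occurs is $78$. Their theorem is the closest earlier result to
ours. It concerns a single exponent, and so it leaves open the following
question.

\begin{quote}
\emph{Are there mock theta functions of arbitrarily small pole order?}
\end{quote}

\noindent
For fixed $\kappa$ the number of admissible polar terms grows linearly with
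$m$. The theta condition on the shadow imposes a system of linear equations
on these terms, and the size of that system also grows linearly. One needs
an argument that excludes a solution for all $m$ at once.

\medskip
Our main result, Theorem~\ref{T:gap}, answers the question in the negative:
\[
\kappa>\frac1{1440}\qquad\text{for every mock theta vector.}
\]
There is no restriction on the dimension, the level or the multiplier
system, and no integrality or positivity is assumed.

\medskip
The proof compares two estimates for the shadow $g$. The first holds for
arbitrary cuspidal shadows on congruence groups. If $\kappa\le 1/1440$, then
a fixed proportion of the Petersson norm of $g$ is carried by its Fourier
coefficients of exponent at most $1/1440$. We obtain this by cutting off the
polar modes of the completion of $H$ and applying the spectral gap of the
Laplacian of weight $1/2$. The second estimate says that a theta shadow is
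never so concentrated. Its squared coefficients are governed by explicit
multiplicative functions, whose short sums can be bounded uniformly in the
level.

\medskip
The idea of bounding the poles of a modular function from below by means of
a spectral gap comes from the gonality bounds of Zograf \cite{Zog} and
Abramovich \cite{Abr}, which rest on the inequality of Li and Yau \cite{LY}.
Here it is applied to an inhomogeneous equation, and the inhomogeneous term
is controlled by the pairing of Bruinier and Funke \cite{BF}. The second
estimate starts from Skoruppa's decomposition of the Weil representation
\cite{Sko}.

\subsection{Examples of mock theta vectors and their pole orders}

The following vectors are described in \cite{Zag,DMZ,CD}. Each row shows a
most singular component.
\[
\begin{array}{l|l|c|c}
\text{vector}&\text{component}&\kappa&\ceff\\ \hline
\text{shadow }\eta^3 & q^{-1/8}(-1+45q+231q^2+\cdots)&1/8&3\\
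\text{order }3& q^{-1/24}f(q)&1/24&1\\
\text{order }5& q^{-1/120}(\chi_0(q)-2)&1/120&1/5\\
\text{order }7& q^{-1/168}\mathcal F_0(q)&1/168&1/7\\
\text{optimal, index }78& q^{-1/312}(1+\cdots)&1/312&1/13
\end{array}
\]

\begin{remark}
By the last row and Theorem~\ref{T:gap}, the infimum of $\ceff$ over all
mock theta vectors lies in $[1/60,\,1/13]$. We do not determine it. The
constant $1/60$ comes from a simple test function and is not optimized.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{S:notation} fixes conventions and records the known results
that we use. Section~\ref{S:main} states the gap theorem, the two estimates
behind it, and its consequences. The analytic estimate and the consequences
are proved in Section~\ref{S:proofs}. Section~\ref{S:theta} treats the
coefficients of unary theta vectors. The appendix evaluates the test
function.

\section{Notation and Framework}\label{S:notation}

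We write $\tau=x+iy\in\HH$, $e(z)=e^{2\pi iz}$ and $q^n=e(n\tau)$. The
standard fundamental domain of $SL(2,\Z)$ is $\mathcal F$. For $v,w\in\C^d$
we put $v\cdot w=\sum_i v_iw_i$ and $|v|^2=v\cdot\bar v$. Euler's function
is $\varphi$, and $\one_{d\mid j}$ is $1$ if $d\mid j$ and $0$ otherwise.

The metaplectic group $\Gamma$ consists of the pairs $(\gamma,\phi)$, where
$\gamma\in SL(2,\Z)$ has bottom row $(c,d)$ and $\phi$ is a holomorphic
square root of $c\tau+d$. We denote by $T$ the translation
$\tau\mapsto\tau+1$ with $\phi=1$. Let $\rho$ be a unitary representation of
$\Gamma$ on $\C^d$. A function $u:\HH\to\C^d$ has \emph{weight $k$ for
$\rho$} if
\[
u(\gamma\tau)=\phi(\tau)^{2k}\rho(\gamma,\phi)\,u(\tau).
\]
Such a function has a Fourier expansion $\sum_\nu u_\nu(y)e(\nu x)$, with
$u_\nu(y)$ in the $e(\nu)$-eigenspace of $\rho(T)$. Distinct modes are
orthogonal on every interval of length one.

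Let $\vartheta=\sum_{n\in\Z}q^{n^2}$, and let $\Gamma^*(4N)$ be the group of
pairs $(\gamma,\vartheta(\gamma\tau)/\vartheta(\tau))$ with
$\gamma\in\Gamma(4N)$. We call $\rho$ a \emph{congruence representation} if
it is trivial on some $\Gamma^*(4N)$.

\subsection{Mock modular vectors and shadows}

For $n>0$ set
\begin{equation}\label{eq:I}
I_n(y)=\int_y^\infty e^{-4\pi nt}\,t^{-1/2}\,dt,
\qquad\text{so that}\qquad
0<I_n(y)\le\frac{e^{-4\pi ny}}{2\sqrt n}.
\end{equation}

\begin{defn}
Let $H=\sum_n a_nq^n$ be holomorphic on $\HH$, with $a_n\in\C^d$ and finitely
many negative exponents. Let $g=\sum_{n>0}b_nq^n$ be a cusp form of weight
$3/2$ for $\bar\rho$. Then $H$ is a \emph{mock modular vector with shadow
$g$} if
\begin{equation}\label{eq:completion}
\widehat H(\tau)=H(\tau)-\sum_{n>0}\overline{b_n}\,I_n(y)\,q^{-n}
\end{equation}
has weight $1/2$ for $\rho$. Its \emph{pole order} $\kappa(H)$ is the largest
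$n>0$ with $a_{-n}\ne0$, or $0$ if there is none.
\end{defn}

By \eqref{eq:I}, the difference $\widehat H-H$ tends to zero as $y\to\infty$
and grows at most like a power of $1/y$ as $y\to0$. Differentiating
\eqref{eq:completion} gives
\begin{equation}\label{eq:dbar}
2\,\partial_{\bar\tau}\widehat H=i\,y^{-1/2}\,\overline{g}.
\end{equation}

\subsection{Unary theta series}\label{S:weil}

For $m\ge1$ and $r\in\Z/2m\Z$ let
\[
\theta_{m,r}(\tau)=\sum_{j\equiv r\ (2m)}j\,q^{j^2/4m}.
\]
The vector $(\theta_{m,r})_r$ has weight $3/2$ for the Weil representation
$\rho_m$. This representation acts unitarily on the space $W_m$ of functions
on $\Z/2m\Z$, and it is trivial on $\Gamma^*(4m)$. A \emph{unary theta
series} is a finite linear combination of the $\theta_{m,r}$, in which $m$
may vary. This includes every series $\sum_j\chi(j)\,j\,q^{tj^2}$ with $\chi$
periodic and $t\in\Q_{>0}$.

\begin{defn}
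A \emph{theta vector} is a cusp form of weight $3/2$, for some unitary
representation, whose components are unary theta series. A \emph{mock theta
vector} is a mock modular vector whose shadow is a nonzero theta vector.
\end{defn}

For $\ell^2\mid m$ define $U_\ell:W_{m/\ell^2}\to W_m$ by
$(U_\ell f)(j)=\one_{\ell\mid j}\,f(j/\ell)$. This map is equivariant and is
a multiple of an isometry. For $p^s\,\|\,m$ define an involution of $W_m$ by
\[
(A_pf)(j)=f(\epsilon_pj),\qquad
\epsilon_p\equiv-1\pmod{2p^s},\quad \epsilon_p\equiv1\pmod{2m/p^s}.
\]
Given signs $\alpha=(\alpha_p)_{p\mid m}$, let $W_m^\alpha$ be the space of
$f\in W_m$ that satisfy $A_pf=\alpha_pf$ for all $p\mid m$ and are orthogonal
to the image of $U_p$ whenever $p^2\mid m$.

\begin{prop}[{Skoruppa \cite[Satz 1.8]{Sko}}]\label{P:sko}
There is an orthogonal decomposition
\[
W_m=\bigoplus_{\ell^2\mid m}\ \bigoplus_{\alpha}\ U_\ell\,W^\alpha_{m/\ell^2}
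\]
into irreducible, pairwise inequivalent representations of $\Gamma$.
\end{prop}

An equivalent statement is the description of the commutant of $\rho_m$ in
\cite{CIZ}.

\subsection{Two formulas for the Petersson product}

For cusp forms of weight $3/2$ we write
\[
\langle g',g\rangle=\int_{\mathcal F}g'\cdot\bar g\;y^{-1/2}\,dx\,dy,
\qquad \|g\|^2=\langle g,g\rangle .
\]
The next two formulas are due to Bruinier and Funke \cite{BF} and to Rankin
and Selberg, respectively. We derive them because the constants matter.

\begin{prop}\label{P:norm}
Let $g=\sum b_nq^n$ and $g'=\sum b'_nq^n$ be cusp forms of weight $3/2$ for
$\bar\rho$. If $H=\sum a_nq^n$ has shadow $g$, then
\begin{equation}\label{eq:pairing}
\langle g',g\rangle=\sum_{n>0}a_{-n}\cdot b'_n .
\end{equation}
Moreover,
\begin{equation}\label{eq:RS}
\|g\|^2=\frac1{48}\,\Res_{s=1}\ \sum_{n>0}|b_n|^2\,n^{-s-1/2}.
\end{equation}
\end{prop}

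\begin{proof}
The one-form $(g'\cdot\widehat H)\,d\tau$ is invariant. By \eqref{eq:dbar}
its differential is $-g'\cdot\bar g\,y^{-1/2}\,dx\wedge dy$. Stokes' theorem
gives
\[
\int_{\mathcal F\cap\{y\le Y\}}g'\cdot\bar g\;y^{-1/2}\,dx\,dy
=\int_{-1/2}^{1/2}(g'\cdot\widehat H)(x+iY)\,dx
=\sum_{n>0}b'_n\cdot\bigl(a_{-n}-\overline{b_n}\,I_n(Y)\bigr).
\]
Letting $Y\to\infty$ proves \eqref{eq:pairing}.

Integrating $|g|^2y^{3/2}$ against the Eisenstein series $E(\tau,s)$ of
$SL(2,\Z)$ and unfolding gives
$\Gamma(s+\frac12)\sum|b_n|^2(4\pi n)^{-s-1/2}$. The residue of $E$ at $s=1$
is $3/\pi$, and $\Gamma(\frac32)(4\pi)^{-3/2}=1/(16\pi)$. This proves
\eqref{eq:RS}.
\end{proof}

\subsection{The spectral gap in weight $1/2$}

\begin{prop}\label{P:spectrum}
Let $N\ge1$. Consider the operator
$-y^2(\partial_x^2+\partial_y^2)+\frac i2y\,\partial_x$ on square integrable
functions $y^{1/4}u$, where $u$ is invariant in weight $1/2$ under
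$\Gamma^*(4N)$. Its spectrum lies in
\[
\Bigl\{\frac3{16}\Bigr\}\cup
\Bigl[\frac14-\Bigl(\frac7{128}\Bigr)^2,\ \infty\Bigr).
\]
The eigenfunctions with eigenvalue $3/16$ are those for which $u$ is a
holomorphic modular form.
\end{prop}

This is a standard combination of published results. The continuous spectrum
starts at $1/4$, and the residual spectrum consists of theta series
\cite{GPS}. A cusp form orthogonal to the theta series, with eigenvalue
$\frac14+t^2$, has a cuspidal Shimura lift with eigenvalue $\frac14+(2t)^2$
\cite{Wal80,Wal91}; see \cite{Sar} for the classical formulation. If $t$ is
not real, then $|2t|\le7/64$ by the theorem of Kim and Sarnak \cite{KS}.

For $u$ of weight $1/2$ put
\[
\mathcal N(u)=\int_{\mathcal F}|u|^2\,y^{-3/2}\,dx\,dy,
\qquad
\mathcal E(u)=\int_{\mathcal F}|2\,\partial_{\bar\tau}u|^2\,y^{1/2}\,dx\,dy .
\]
The quadratic form of the operator above is
$\mathcal E+\frac3{16}\mathcal N$. Let $\rho$ be a congruence
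representation, and let $u$ be locally Lipschitz of weight $1/2$ for $\rho$,
with $\mathcal N(u)$ and $\mathcal E(u)$ finite. Let $u_0$ be the orthogonal
projection of $u$ to the holomorphic modular forms. Applying
Proposition~\ref{P:spectrum} to the components of $u$ gives
\begin{equation}\label{eq:poincare}
\mathcal E(u)\ge\lambda\,\mathcal N(u-u_0),
\qquad \lambda=\frac1{16}-\frac{49}{16384}.
\end{equation}

\section{Statement of Main Results}\label{S:main}

From now on $\kappa_0=1/1440$.

\subsection{The gap}

\begin{thm}\label{T:gap}
Let $H$ be a mock theta vector of weight $1/2$ for a finite-dimensional
unitary representation of $\Gamma$. Then $\kappa(H)>\kappa_0$. Equivalently,
$\ceff>1/60$.
\end{thm}

We deduce this in \S\ref{S:proof-gap} from the two theorems that follow.

\begin{remark}
The hypothesis on the shadow is needed. By \cite[Proposition 3.11]{BF}, for
every $m\ge2$ there is a mock modular vector for $\bar\rho_m$ whose only
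polar terms are $\pm q^{-1/4m}$ in the components $r=\pm1$. Its shadow is
nonzero, by \eqref{eq:pairing} with $g'=(\theta_{m,r})_r$.
Theorem~\ref{T:gap} says that this shadow is not a theta vector once
$m\ge360$.
\end{remark}

\subsection{Concentration of the shadow}

For a cusp form $g=\sum b_nq^n$ of weight $3/2$ define its \emph{initial
mass}
\[
M(g)=\sum_{0<n\le\kappa_0}\frac{|b_n|^2}{2\sqrt n}.
\]

\begin{thm}\label{T:conc}
Let $H$ be a mock modular vector for a congruence representation, with
shadow $g$. If $\kappa(H)\le\kappa_0$, then
\[
\|g\|^2\le(1+\sqrt{10})\,M(g).
\]
\end{thm}

\begin{thm}\label{T:theta}
Every theta vector $g$ satisfies $M(g)\le\frac15\|g\|^2$.
\end{thm}

These are proved in \S\ref{S:proof-conc} and \S\ref{S:proof-theta},
respectively.

\subsection{Mock Jacobi forms}

A mock Jacobi form of weight one and index $m$ is a series
\[
\Phi(\tau,z)=\sum_{r\in\Z}H_r(\tau)\,q^{r^2/4m}e(rz)
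=\sum_{n,r}c(n,r)\,q^ne(rz),
\]
where $H=(H_r)_{r\bmod 2m}$ is a mock modular vector for $\bar\rho_m$. Its
shadow is that of $H$. Its \emph{polar discriminant} is
\[
\Delta(\Phi)=4m\,\kappa(H),
\]
which is the largest value of $r^2-4mn$ with $c(n,r)\ne0$ whenever $H$ has a
pole.

\begin{corollary}\label{C:jacobi}
Let $g$ be a nonzero theta vector for $\rho_m$, and let $\Delta_{\min}(g)$ be
the least polar discriminant of a mock Jacobi form with shadow $g$. Then
\[
\frac m{360}<\Delta_{\min}(g)\le\frac m2 .
\]
In particular, for each $\Delta$, mock Jacobi forms with nonzero theta shadow
and polar discriminant at most $\Delta$ exist only in the finitely many
indices $m<360\Delta$.
\end{corollary}

\begin{note}
The new assertion is the lower bound. The upper bound is a standard duality
argument, included to show that linear growth is the correct order. For
$\Delta=1$ the classification in \cite{CD} is more precise.
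\end{note}

\subsection{Growth of coefficients and radial growth}

\begin{corollary}\label{C:growth}
\leavevmode
\begin{enumerate}
\item The coefficients of a mock theta vector satisfy
\[
\limsup_{n\to\infty}\frac{\log|a_n|}{\sqrt n}>\frac{\pi}{\sqrt{90}}.
\]
\item Let $h$ be a scalar mock modular form of weight $1/2$, with unitary
multiplier on a subgroup of finite index, whose shadow is a nonzero unary
theta series. Then, for a dense set of reduced fractions $a/c$,
\[
\lim_{y\to0^+}\,y\log\Bigl|h\Bigl(\frac ac+iy\Bigr)\Bigr|
>\frac{\pi}{720\,c^2}.
\]
\end{enumerate}
\end{corollary}

Part (2) makes Ramanujan's requirement of exponential singularities
quantitative, with a constant that does not depend on $h$. Both corollaries
are proved in \S\ref{S:proof-cor}.

\section{Proofs}\label{S:proofs}

\subsection{The test function}

Let $L=27/5$, and define
\[
\psi(y)=y^{1/4}\Bigl(1-\frac{\log y}{L}\Bigr)\quad(1\le y\le e^L),
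\qquad \psi(y)=0\quad(y\ge e^L).
\]

\begin{lemma}\label{L:test}
For $0<n\le\kappa_0$,
\[
D(n):=\lambda\int_1^\infty\psi^2\,y^{-3/2}\,dy
-\int_1^\infty(\psi'-2\pi n\psi)^2\,y^{1/2}\,dy>\frac1{60}.
\]
\end{lemma}

The calculation is in Appendix~\ref{S:appendix}.

\subsection{Proof of Theorem \ref{T:conc}}\label{S:proof-conc}

\begin{proof}
Let $P$ be the finite set of $n\in(0,\kappa_0]$ such that $e(-n)$ is an
eigenvalue of $\rho(T)$. Since $\kappa(H)\le\kappa_0$, every polar term of $H$
has the form $a_{-n}q^{-n}$ with $n\in P$. For $n\in P$ the Fourier mode of
$\widehat H$ of frequency $-n$ is
$\bigl(a_{-n}-\overline{b_n}I_n(y)\bigr)q^{-n}$. Put
\[
h_n=a_{-n}-\overline{b_n}\,I_n(1),
\qquad
E=\|g\|^2-\sum_{n\in P}|b_n|^2I_n(1).
\]
By \eqref{eq:pairing} with $g'=g$,
\begin{equation}\label{eq:E1}
E=\sum_{n\in P}h_n\cdot b_n .
\end{equation}

\smallskip\noindent
\emph{Step 1: cutting off the polar modes.}
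Define $u$ on $\mathcal F$ as follows. For $y\le1$ let $u=\widehat H$. For
$y\ge1$ start from $\widehat H$ and, for each $n\in P$, replace the mode of
frequency $-n$ by
\[
e^{2\pi n}\,h_n\,\psi(y)\,e(-nx).
\]
The two definitions agree at $y=1$ because $\psi(1)=1$. The bottom arc of
$\mathcal F$ lies in $y\le1$, where nothing has changed. The new modes
transform under $T$ and under the center of $\Gamma$ as the old ones do.
Hence $u$ extends to a locally Lipschitz function on $\HH$ of weight $1/2$
for $\rho$. All the growing modes have been replaced, so $u$ is bounded on
$\mathcal F$ and $\mathcal N(u)<\infty$.

\smallskip\noindent
\emph{Step 2: the energy.}
By \eqref{eq:dbar}, $\mathcal E(\widehat H)=\|g\|^2$. The mode of frequency
$-n$ contributes $|b_n|^2I_n(1)$ to the part of this integral over $y\ge1$.
Also
\[
2\,\partial_{\bar\tau}\bigl(\psi(y)e(-nx)\bigr)
=i\,(\psi'-2\pi n\psi)\,e(-nx).
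\]
Orthogonality of the modes on $y\ge1$ therefore gives
\begin{equation}\label{eq:energy}
\mathcal E(u)=E+\sum_{n\in P}e^{4\pi n}|h_n|^2
\int_1^\infty(\psi'-2\pi n\psi)^2\,y^{1/2}\,dy .
\end{equation}

\smallskip\noindent
\emph{Step 3: the spectral gap.}
The holomorphic modular form $u_0$ has no modes of negative frequency.
Keeping only the region $y\ge1$ and the frequencies $-n$ with $n\in P$, we get
\begin{equation}\label{eq:mass}
\mathcal N(u-u_0)\ge\sum_{n\in P}e^{4\pi n}|h_n|^2
\int_1^\infty\psi^2\,y^{-3/2}\,dy .
\end{equation}
Insert \eqref{eq:energy} and \eqref{eq:mass} into \eqref{eq:poincare}. With
Lemma~\ref{L:test} this yields
\begin{equation}\label{eq:E2}
E\ge\sum_{n\in P}e^{4\pi n}D(n)\,|h_n|^2
\ge\frac1{60}\sum_{n\in P}|h_n|^2 .
\end{equation}

\smallskip\noindent
\emph{Step 4: eliminating the polar coefficients.}
By \eqref{eq:E1}, the Cauchy--Schwarz inequality and \eqref{eq:E2},
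\[
E^2\le\sum_{n\in P}|h_n|^2\sum_{n\in P}|b_n|^2
\le60\,E\sum_{n\in P}|b_n|^2 .
\]
Since $E\ge0$, it follows that $E\le60\sum_{n\in P}|b_n|^2$. The definition
of $E$ and \eqref{eq:I} now give
\[
\|g\|^2\le\sum_{n\in P}|b_n|^2\Bigl(\frac1{2\sqrt n}+60\Bigr)
\le\bigl(1+120\sqrt{\kappa_0}\bigr)M(g).
\]
Finally, $120\sqrt{\kappa_0}=\sqrt{10}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:gap}}\label{S:proof-gap}

\begin{proof}
We first reduce to a congruence representation. Let $V\subset\C^d$ be the
span of the vectors $\overline{g(\tau)}$, $\tau\in\HH$. It is stable under
$\rho$ and contains every $\overline{b_n}$. The components of $g$ are unary
theta series, so they are invariant under some $\Gamma^*(4N)$. Hence
$\Gamma^*(4N)$ acts trivially on $V$. The orthogonal projection onto $V$
commutes with $\rho$ and fixes the second term of \eqref{eq:completion}. It
therefore takes $H$ to a mock theta vector with values in $V$, without
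increasing the pole order.

We may thus assume that $\rho$ is a congruence representation. If
$\kappa(H)\le\kappa_0$, then Theorems~\ref{T:conc} and~\ref{T:theta} give
\[
\|g\|^2\le\frac{1+\sqrt{10}}5\,\|g\|^2 .
\]
Since $1+\sqrt{10}<5$, this forces $g=0$, a contradiction.
\end{proof}

\subsection{Proofs of the corollaries}\label{S:proof-cor}

\begin{proof}[Proof of Corollary \ref{C:jacobi}]
The lower bound is Theorem~\ref{T:gap}.

For the upper bound, let $X$ be the space of shadows of mock modular vectors
for $\bar\rho_m$ with pole order at most $1/8$. Suppose that a cusp form
$g'=\sum b'_nq^n$ is orthogonal to $X$. By \cite[Proposition 3.11]{BF}, every
polar part compatible with the action of $T$ and of the center is the polar
part of a mock modular vector. Choose the polar part
$\sum_{n\le1/8}\overline{b'_n}\,q^{-n}$. Then \eqref{eq:pairing} shows that
$b'_n=0$ for $n\le1/8$.

Let $\eta$ be Dedekind's function. The function $|g'/\eta^3|^2$ is invariant
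and subharmonic, and it tends to zero at the cusp. By the maximum principle
$g'=0$. Thus $X$ is the whole space of cusp forms, and in particular
$g\in X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:growth}]
(1) Write $\kappa=\kappa(H)$. By unitarity,
\[
|\widehat H(iy)|=y^{-1/2}\,|\widehat H(i/y)|\gg e^{2\pi\kappa/y}
\qquad(y\to0).
\]
The same lower bound holds for $H$, since $\widehat H-H$ has polynomial
growth. If $|a_n|\ll e^{4\pi\sqrt{\kappa'n}}$ for some $\kappa'>0$, then
summing the series gives $|H(iy)|\le e^{(2\pi\kappa'+o(1))/y}$, so that
$\kappa'\ge\kappa$. The upper limit is therefore at least
$4\pi\sqrt\kappa$, which exceeds $4\pi\sqrt{\kappa_0}=\pi/\sqrt{90}$.

(2) The translates of $\widehat h$ by a set of coset representatives form the
completion of a mock modular vector for the induced representation, which is
unitary. Its shadow is a nonzero theta vector, because the space of unary
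theta series is stable under $\Gamma$. By Theorem~\ref{T:gap}, one of the
translates has a leading term $q^{-\kappa}$ with $\kappa>\kappa_0$.

Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, with
$c\ne0$, lie in the corresponding coset. It maps $-d/c+i/(c^2y)$ to $a/c+iy$.
Hence
\[
|\widehat h(a/c+iy)|\asymp y^{-1/2}\exp\Bigl(\frac{2\pi\kappa}{c^2y}\Bigr)
\qquad(y\to0),
\]
and the same holds for $h$. The limit in question is $2\pi\kappa/c^2$. The
fractions $a/c$ so obtained are the finite points in the orbit of a cusp under
a subgroup of finite index, so they are dense in $\R$.
\end{proof}

\section{Results for the coefficients of unary theta vectors}\label{S:theta}

\subsection{Reduction to multiplicative weights}

For $p^s\,\|\,m$ and a sign $\alpha_p$ define
\begin{equation}\label{eq:wp}
w_p(j)=
\begin{cases}
1+\alpha_p\one_{p\mid j},&s=1,\\[1mm]
1+\alpha_p\one_{p^s\mid j}
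-\dfrac1p\bigl(\one_{p\mid j}+\alpha_p\one_{p^{s-1}\mid j}\bigr),&s\ge2,
\end{cases}
\end{equation}
and let $w_{m,\alpha}=\prod_{p\mid m}w_p$. Each $w_p$ is nonnegative.

\begin{lemma}\label{L:diag}
The diagonal entries of the orthogonal projection of $W_m$ onto $W_m^\alpha$
are a fixed positive multiple of $w_{m,\alpha}(j)$.
\end{lemma}

\begin{proof}
For $p^2\mid m$, the projection onto the image of $U_p$ is
\[
(B_pf)(j)=\frac{\one_{p\mid j}}p\sum_{i\bmod p}f\Bigl(j+\frac{2mi}p\Bigr).
\]
Put $B_p=0$ if $p\,\|\,m$. The operators $A_p$ and $B_p$ all commute, and the
projection onto $W_m^\alpha$ is
\[
\prod_{p\mid m}\tfrac12(1+\alpha_pA_p)(1-B_p).
\]
By the Chinese remainder theorem $W_m$ is a tensor product over the primes
dividing $2m$, and $A_p,B_p$ act only on the factor at $p$. So the diagonal of
the product is the product of the diagonals.

The diagonal of $A_p$ is $\one_{p^s\mid j}$. For $s\ge2$, the diagonals of
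$B_p$ and $A_pB_p$ are $p^{-1}\one_{p\mid j}$ and
$p^{-1}\one_{p^{s-1}\mid j}$. These formulas also hold for $p=2$, where the
local group is $\Z/2^{s+1}\Z$. The factor at $p$ thus has diagonal
$\frac12w_p$.
\end{proof}

\begin{lemma}\label{L:structure}
Let $g=\sum b_nq^n$ be a theta vector. There are numbers $t_{m,\alpha}\ge0$,
all but finitely many of them zero, such that
\begin{equation}\label{eq:structure}
|b_n|^2=\sum_{m,\alpha}t_{m,\alpha}
\sum_{\substack{j\ge1\\ j^2=4mn}}j^2\,w_{m,\alpha}(j)
\qquad\text{for all }n>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal T_m$ be the span of the $\theta_{m,r}$. It is stable under
$\Gamma$, and $\mathcal T_m\subset\mathcal T_{m\ell^2}$. We can therefore write
$g=\sum_ig_i$, where the components of $g_i$ lie in $\mathcal T_{m_i}$ and the
$m_i$ belong to distinct classes modulo squares. Different $g_i$ have disjoint
sets of exponents. Hence each $g_i$ transforms by the same unitary
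representation $\sigma$ as $g$, and it suffices to treat one of them.

So let $g=\sum_{j\ge1}j\,F(j)\,q^{j^2/4m}$, where $F:\Z/2m\Z\to\C^d$ is odd.
Regard $F$ as a $d\times2m$ matrix, so that $g=\frac12F\,(\theta_{m,r})_r$.
An odd function is determined by its theta series, and $\rho_m$ preserves odd
functions. The transformation law of $g$ thus gives
$F\rho_m(\gamma)=\sigma(\gamma)F$ for all $\gamma\in\Gamma$. Both
representations are unitary, so the positive semidefinite matrix $F^*F$
commutes with $\rho_m$.

By Proposition~\ref{P:sko} and Schur's lemma, $F^*F$ is a nonnegative
combination of the projections onto the spaces $U_\ell W^\alpha_{m/\ell^2}$.
Its diagonal entries are $|F(j)|^2$. By Lemma~\ref{L:diag}, they form a
nonnegative combination of the functions
$\one_{\ell\mid j}\,w_{m/\ell^2,\alpha}(j/\ell)$. Substituting $j=\ell j'$
gives \eqref{eq:structure}.
\end{proof}

\subsection{Short sums of the weights}

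Fix $m$ and $\alpha$, write $w=w_{m,\alpha}$, and let $\mu$ be the mean value
of $w$ over a period. By \eqref{eq:wp},
\begin{equation}\label{eq:mean}
\mu=\prod_{p\mid m}\mu_p,\qquad
\mu_p=\begin{cases}1+\alpha_p/p,&s=1,\\ 1-p^{-2},&s\ge2.\end{cases}
\end{equation}

\begin{lemma}\label{L:sums}
For $J>0$, the sum $S(J)=\sum_{1\le j\le J}j\,w(j)$ satisfies
\begin{align}
S(J)&\le\mu\,J^2\,\frac m{\varphi(m)},\label{eq:S1}\\
S(J)&\le\frac\mu2\Bigl(J^2+J\sqrt m\,R(m)\Bigr),
\qquad R(m)=\prod_{p\mid m}\frac{2\sqrt p}{p-1}.\label{eq:S2}
\end{align}
\end{lemma}

\begin{proof}
Let $S_d$ be the sum of the multiples of $d$ in $[1,J]$. Then
$S_d=dk(k+1)/2$ with $k=\lfloor J/d\rfloor$, so that
\begin{equation}\label{eq:Sd}
S_d\le\frac{J^2}d,\qquad \Bigl|S_d-\frac{J^2}{2d}\Bigr|\le\frac J2 .
\end{equation}

By \eqref{eq:wp}, $w_p\le1$ if $\alpha_p=-1$, and $w_p\le1+\one_{p\mid j}$ if
$\alpha_p=1$. Expanding the product and using the first bound in
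\eqref{eq:Sd} gives
\[
S(J)\le J^2\prod_{\alpha_p=1}\Bigl(1+\frac1p\Bigr).
\]
By \eqref{eq:mean}, the number $\mu_p\,p/(p-1)$ is at least $1$ if
$\alpha_p=-1$, and at least $1+1/p$ if $\alpha_p=1$. This proves
\eqref{eq:S1}.

Next expand $w(j)=\sum_{d\mid m}c_d\one_{d\mid j}$, so that $\mu=\sum c_d/d$.
The second bound in \eqref{eq:Sd} gives
\[
S(J)\le\frac{\mu J^2}2+\frac J2\sum_{d\mid m}|c_d| .
\]
The sum $\sum|c_d|$ is at most the product of local factors, equal to $2$ if
$s=1$ and to $2+2/p$ if $s\ge2$. After division by $\mu_p\,p^{s/2}$, these
factors are at most $2\sqrt p/(p-1)$ and $2/(p-1)$, respectively. Hence
$\sum|c_d|\le\mu\sqrt m\,R(m)$, which proves \eqref{eq:S2}.
\end{proof}

\subsection{Proof of Theorem \ref{T:theta}}\label{S:proof-theta}

\begin{proof}
Both $M(g)$ and the right side of \eqref{eq:RS} are linear in the sequence
$(|b_n|^2)$. By Lemma~\ref{L:structure} it suffices to compare the
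contributions of a single pair $(m,\alpha)$, with $t_{m,\alpha}=1$.

The series $\sum_{j\ge1}w(j)\,j^{1-2s}$ has residue $\mu/2$ at $s=1$. The
contribution to $\|g\|^2$ is therefore
\[
\frac1{48}\,(4m)^{3/2}\,\frac\mu2=\frac{m^{3/2}\mu}{12}.
\]
The contribution to $M(g)$ is $\sqrt m\,S(J)$, where
$J^2=4m\kappa_0=m/360$. So we must show that
\[
Q:=\frac{12\,S(J)}{m\,\mu}\le\frac15 .
\]

Suppose that $m$ has at most eight distinct prime factors. Then
\[
\frac m{\varphi(m)}\le\prod_{p\le19}\frac p{p-1}
=\frac{9699690}{1658880}<6,
\]
and \eqref{eq:S1} gives $Q\le\frac1{30}\cdot\frac m{\varphi(m)}<\frac15$.

Suppose that $m$ has at least nine distinct prime factors. The function
$2\sqrt p/(p-1)$ is decreasing, and it is less than $1$ for $p\ge7$. Hence
\[
R(m)\le\prod_{p\le23}\frac{2\sqrt p}{p-1}
=\frac{2^9\sqrt{223092870}}{36495360}<0.21,
\]
and \eqref{eq:S2} gives $Q\le\frac1{60}+R(m)/\sqrt{10}<\frac15$.
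\end{proof}

\appendix
\section{Evaluation of the test function}\label{S:appendix}

We prove Lemma~\ref{L:test}. Put $a=4\pi n$, $y=e^s$ and $G(s)=1-s/L$, so that
$\psi=y^{1/4}G$ for $0\le s\le L$. Then
\begin{align*}
\int_1^\infty\psi^2\,y^{-3/2}\,dy&=\int_0^LG^2\,ds=\frac L3,\\
\int_1^\infty\psi'^2\,y^{1/2}\,dy&=\int_0^L\Bigl(G'+\frac G4\Bigr)^2ds
=\frac1L-\frac14+\frac L{48},\\
\int_1^\infty\psi\psi'\,y^{1/2}\,dy&=-\frac12-\frac14\int_0^LG^2e^s\,ds
=-\frac12-\frac{2e^L-2-2L-L^2}{4L^2},\\
\int_1^\infty\psi^2\,y^{1/2}\,dy&=\int_0^LG^2e^{2s}\,ds
=\frac{e^{2L}-1-2L-2L^2}{4L^2}.
\end{align*}
Expanding $(\psi'-\frac a2\psi)^2$ and inserting the value of $\lambda$, we
find
\[
D(n)=\frac14-\frac1L-\frac{49}{16384}\cdot\frac L3-\frac a2
-a\,\frac{2e^L-2-2L-L^2}{4L^2}
-a^2\,\frac{e^{2L}-1-2L-2L^2}{16L^2}.
\]
This is decreasing in $a$, and $a\le4\pi\kappa_0=\pi/360$. For $L=27/5$ we
have $e^L<221.41$. The five subtracted terms are then less than
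\[
0.1852,\qquad0.0054,\qquad0.0044,\qquad0.0300,\qquad0.0080,
\]
respectively. These numbers add up to $0.2330$, so $D(n)>0.017>1/60$.
\qed

\end{document}
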